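\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathcal A}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title[Order one invariants of hypersurfaces]
{Formulae for order one invariants\\ of immersed hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a closed connected oriented $n$-manifold, $n\geq2$. We find the universal order 1 invariant $f^U$ of immersions of $F$ into $\R^{n+1}$. For odd $n$ it is an explicit polynomial whose coefficients are Euler characteristics of strata. For even $n$ it consists of this polynomial and $n/2+1$ invariants with values in $\Z/2$, for which we also give formulae. We determine the precise image of $f^U$ for every $n$ and every regular homotopy class. For $n=2$ this answers a question of Nowik.
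\end{abstract}

\maketitle

\section{Introduction}

Order 1 invariants of immersions of a closed orientable surface into $\R^3$ were classified by Nowik in \cite{o}. There is a universal one, with values in $K\oplus\Z/2\oplus\Z/2$ where $K$ is free Abelian. In \cite{f} he expressed its $K$ component by the triple points and the Euler characteristics of the complementary regions, sorted by degree. He also completed the computation of the two $\Z/2$ components for embeddings and reparametrizations, and asked for the precise image of the universal invariant.

In the present work we consider immersions $F^n\to\R^{n+1}$ for all $n\geq2$, and we give:
\begin{enumerate}
\item The classification of order 1 invariants with values in any Abelian group. The universal group is $K$ for odd $n$ and $K\oplus(\Z/2)^{n/2+1}$ for even $n$, with $K$ free Abelian.
\item An explicit formula for the $K$ component on all stable immersions.
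\item The precise image of the universal invariant, torsion included.
\item Formulae for the $\Z/2$ components.
\end{enumerate}
For $n=2$, (1) and (2) are Nowik's results and (3) answers his question. The general formula in (4) uses an arbitrary immersed cobordism. We obtain closed formulae for embeddings and for orientation preserving reparametrizations, and on all stable immersions for all but at most $\log_2(n+2)$ of the components. For the remaining components we have not eliminated the cobordism.

Euler characteristics weighted by degree were used for plane curves by Viro \cite{v}, and local invariants of maps of surfaces were studied by Goryunov \cite{g}. In higher dimensions, Ekholm \cite{e1,e2} constructed order 1 invariants from the multiple point manifolds, in codimension at least two and for $S^3\to\R^4$. First order invariants of stable maps of 3-manifolds to $\R^4$ are studied in \cite{crw}. The results closest to (3) are in \cite{c}, which realizes the Euler characteristics of the regions of a surface when only the parity of the degree is recorded, and \cite{s}, which finds the image of a different invariant, defined for spheres without triple points.

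The paper is arranged as follows. Section \ref{back} contains the background, Section \ref{inv} defines the invariants, and Section \ref{st} states the results. In Section \ref{pe} we prove the formula for the $K$ component together with the classification, and in Section \ref{pp} the formulae for the $\Z/2$ components. The image is found in Section \ref{pi}. Section \ref{ap} gives two applications.

\section{Background}\label{back}

Throughout, $F$ is a closed connected oriented manifold of dimension $n\geq2$, $N=n+1$, and $\A$ is a regular homotopy class of immersions $F\to\R^N$. The orientations give each sheet a preferred side, which we call its \emph{lower} side. The degree of a point off $i(F)$ is 0 near infinity, and increases by 1 when a sheet is crossed from its lower to its upper side. For any $p\in S^N=\R^N\cup\{\infty\}$, the \emph{multiplicity} $r(p)\geq0$ is the number of preimages of $p$. The \emph{level} $\ell(p)$ is the degree of $p$ after each sheet through $p$ is moved slightly so that $p$ is on its lower side. In the notation of \cite{f}, $\ell(p)=d_p(i)-r(p)$.

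An immersion is \emph{stable} if it is self-transverse. For a stable immersion $i$ of any manifold, $\Delta_r(i)$ is the manifold of unordered $r$-tuples of distinct points with a common image.

A \emph{CE point} is a self intersection of codimension one. This means that $r\geq2$ sheets $\{f_k=0\}$ meet there, the $df_k$ satisfy exactly one linear relation $\sum\gamma_k\,df_k=0$, all $\gamma_k$ are non-zero, and the Hessian of $\sum\gamma_kf_k$ is non-degenerate on the common tangent space. Let $I_k\subseteq\A$ consist of the immersions which have $k$ CE points and are stable elsewhere. By multijet transversality, a generic regular homotopy $i_t$ lies in $I_0$ except for finitely many transverse crossings of $I_1$, and its \emph{track} $(x,t)\mapsto(i_t(x),t)$ is stable.

Near a CE choose coordinates $x_1,\dots,x_r,y_1,\dots,y_d$ on $\R^N\times\R$, $d=N+1-r$, in which the sheets of the track are $\{x_k=0\}$, with upper sides $\{x_k>0\}$. Write $t=\sum x_k\gamma_k(x,y)+t(0,y)$, rescale the $x_k$, and apply the Morse lemma. This gives, up to a constant,
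\begin{equation}\label{model}
t=\ep_1x_1+\dots+\ep_rx_r+q(y),\qquad\ep_k=\pm1,
\end{equation}
with $q$ a non-degenerate quadratic form. The \emph{symbol} of the crossing is $(a,b,\lambda,m)$, where $a$ and $b$ count the positive and negative $\ep_k$, $\lambda$ is the index of $q$, and $m$ is the level of the CE. The opposite crossing has symbol $(b,a,d-\lambda,m)$. The model has an orientation reversing symmetry preserving $t$ and the upper sides: reflect a coordinate $y_k$ if $d>0$, and exchange two $x_k$ with equal $\ep_k$ if $d=0$.

The following notions are those of \cite{o}. An \emph{invariant} is a locally constant function from $I_0$ to an Abelian group. Its \emph{jump} at a crossing is its later value minus its earlier value. It is of \emph{order 1} (we include constants) if for every immersion in $I_2$ the jump at one CE is independent of the resolution of the other. An order 1 invariant $f^U:I_0\to\G_U$ is \emph{universal} if for every order 1 invariant $f:I_0\to\G'$ there is a unique homomorphism $\varphi:\G_U\to\G'$ with $f-\varphi\circ f^U$ constant.

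We use the Smale--Hirsch theorem \cite{hi} in positive codimension. It says that restriction of immersions to a union of disjoint discs is a fibration, and that the differential is a weak equivalence from immersions to bundle monomorphisms, also relative to the boundary.

Finally, $\kappa$ is the degree of the Gauss map given by the preferred normal; it depends only on $\A$, and $\kappa=\chi(F)/2$ for even $n$. For a closed $(2k+1)$-manifold $W$ we put
$$\chi^*(W)=\sum_{j\leq k}\dim H_j(W,\Z/2)\bmod2.$$

\section{The invariants}\label{inv}

For $i\in I_0$ let $S_{r,m}\subseteq S^N$ be the set of points of multiplicity $r$ and level $m$. It is a manifold of dimension $N-r$, in general not compact. Let $\Lambda=\Z[z,z^{-1}]$ and define
$$E(i)=\sum_{r=0}^N\sum_{m\in\Z}(-1)^{N-r}\chi(S_{r,m})\,u^rz^m\in\Lambda[u].$$
Equivalently, $E(i)=\int_{S^N}u^{r(p)}z^{\ell(p)}$, where integrals are taken with respect to the compactly supported Euler characteristic. Put
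$$X=u-1,\qquad Y=u-z,\qquad\delta=X-Y=z-1.$$
We will see that there are unique $c_k\in\Lambda$ with
\begin{equation}\label{form}
E(i)=\begin{cases}
\sum_{k=0}^{N/2}c_k\,(XY)^k& n\text{ odd},\\[3pt]
(X+Y)\sum_{k=0}^{n/2}c_k\,(XY)^k& n\text{ even}.
\end{cases}
\end{equation}
Let $K\subseteq\Lambda[u]$ be the group of polynomials of the form \eqref{form} satisfying:
\begin{itemize}
\item For $n$ odd, $c_0\in\delta^2\Lambda$ and $c_k(1)$ is even for all $k\geq1$.
\item For $n$ even, $c_0(1)=0$.
\end{itemize}

For even $n$, for $r=2,4,\dots,n+2$ and for $i,j\in I_0$, let $P_r(i,j)$ be the number mod 2 of CEs of multiplicity $r$ in a generic regular homotopy from $i$ to $j$. We show in Section \ref{pp} that it is independent of the homotopy. Fix $i_0\in I_0$ and put $P_r(i)=P_r(i_0,i)$. For $n=2$, in the notation of \cite{f}, $P_4=Q$ and $P_2=M+\widehat U$ up to constants.

\section{Statement of results}\label{st}

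\begin{thm}\label{A}
The following is a universal order 1 invariant on $\A$:
\begin{align*}
f^U&=E-E(i_0):I_0\to K&&\text{for $n$ odd},\\
f^U&=\big(E-E(i_0),P_2,P_4,\dots,P_{n+2}\big):I_0\to K\oplus(\Z/2)^{n/2+1}&&\text{for $n$ even}.
\end{align*}
\end{thm}

\begin{thm}\label{B}
A polynomial equals $E(i)$ for some stable $i\in\A$ if and only if it has the form \eqref{form}, the last Laurent polynomial $c_{\lfloor N/2\rfloor}$ has non-negative coefficients, and:
\begin{itemize}
\item For $n$ even, $c_0(1)=\chi(F)/2$.
\item For $n$ odd, $c_0(1)=2$, $\frac{dc_0}{dz}(1)=\kappa$, and mod 2
$$c_1(1)\equiv c_2(1)\equiv\kappa+\chi^*(F),\qquad c_k(1)\equiv0\quad(k\geq3).$$
\end{itemize}
For even $n$, each such polynomial occurs with every value of $(P_2,\dots,P_{n+2})$.
\end{thm}

A \emph{cobordism} from $i$ to $j$ is a stable co-oriented immersion into $\R^N\times[0,1]$ of a compact $N$-manifold $V$ with $\pa V=F\sqcup F$. Near the two ends it is required to be the product of $i$, respectively $j$, with an interval, as a co-oriented immersion. Let $\widehat V$ be obtained by identifying the two copies of $F$. Let $\deg V$ be the mod 2 degree of the Gauss map of $V$ over the hemisphere centered at $\pa/\pa t$.

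\begin{thm}\label{C}
Let $n$ and $r$ be even, $2\leq r\leq n+2$. Put $\theta_r=1$ for $r=2,4$ and $\theta_r=0$ otherwise. The following hold mod 2.
\begin{enumerate}
\item For $i,j\in I_0$ and any cobordism $V$ from $i$ to $j$,
$$P_r(i,j)=\chi(\Delta_r(V))+\theta_r\big(\deg V+\chi^*(\widehat V)\big).$$
\item Let $e,e'\in\A$ be embeddings, bounding compact regions $R,R'$. Let $\eta=1$ if these regions have the same degree, and $\eta=0$ otherwise. Then
$$P_r(e,e')=\theta_r\big(\chi^*(R\cup_FR')+\eta\,\chi(F)/2\big).$$
\item If $h:F\to F$ is an orientation preserving diffeomorphism and $i,i\circ h\in I_0$, then with $h_*$ acting on $H_{n/2}(F,\Z/2)$,
$$P_r(i,i\circ h)=\theta_r\operatorname{rank}(h_*-Id).$$
\item If $r$ is not a power of 2, write $r=a+b$ with $a,b>0$ and $\binom ra$ odd. Let $i'$ be a close parallel copy of $i$, let $v$ be a generic unit vector, and put
$$C(i)=\{(p,p')\in\Delta_a(i)\times\Delta_b(i'):\ p-p'\in[0,\infty)v\},$$
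the difference being taken in $\R^N$. Then $P_r(i,j)=\chi(C(j))-\chi(C(i))$.
\item If $n+2$ is not a power of 2, then $P_2(i,j)=\chi^*(\Delta_2(j))-\chi^*(\Delta_2(i))$.
\end{enumerate}
The expressions multiplying $\theta_r$ in (1)--(3) vanish unless $n=2$ or $6$.
\end{thm}

\section{Proof of formula for $f^U$}\label{pe}

We begin with the Morse theory of the weight $\omega=u^{r(p)}z^{\ell(p)}$.

\begin{lemma}\label{morse}
Let $Z$ be $S^N$, stratified by a stable immersion, or $S^N\times[t_0,t_1]$, stratified by a generic track. In the second case let $t$ be time. In the first let $t$ be a function all of whose critical points on the strata have the form \eqref{model}, where now $r\geq0$ and $d=N-r$. Then
$$\int_Z\omega=\int_{\pa_-Z}\omega+\sum(-1)^\lambda z^mX^aY^b,$$
where the sum is over the critical points and $\pa_-Z$ is the lower boundary.
\end{lemma}

\begin{proof}
The integral over $\{t\leq s\}$ changes only at critical values, and the change is local. Near a critical point,
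$$\omega=z^m\prod_k\big(1_{\{x_k\leq0\}}+z\,1_{\{x_k\geq0\}}+(u-1-z)1_{\{x_k=0\}}\big).$$
Expanding, we get a combination of indicator functions of closed orthants. By Morse theory on manifolds with corners, the sublevel set in such an orthant acquires a $\lambda$-cell if $t$ increases in all its inward coordinate directions, and keeps its homotopy type otherwise. So the $k$th factor contributes $z+(u-1-z)=X$ if $\ep_k=1$, and $1+(u-1-z)=Y$ if $\ep_k=-1$.
\end{proof}

\begin{prop}\label{jump}
$E$ is of order 1, and its jump at a crossing with symbol $(a,b,\lambda,m)$ is
$$(-1)^\lambda z^m\big(X^aY^b-(-1)^dX^bY^a\big).$$
Each $E(i)$ has the form \eqref{form}, with $c_0$ as required in Theorem \ref{B}.
\end{prop}

\begin{proof}
Apply Lemma \ref{morse} to the track of the crossing, once with $t$ and once with $-t$, and subtract. This gives the jump. It depends only on the symbol, so $E$ is of order 1.

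Now apply the lemma to a generic Morse function $t$ on $S^N$ which has two critical points and is linear on a large ball containing $i(F)$. Let $\tau$ be the $\Lambda$-algebra involution $u\mapsto1+z-u$, so $\tau X=-Y$ and $\tau Y=-X$. Comparing $t$ with $-t$ gives $\tau E(i)=(-1)^NE(i)$. Every element of $\Lambda[u]$ is uniquely $A+BX$ with $A,B\in\Lambda[XY]$, and $\tau(A+BX)=A+\delta B-BX$. So the invariant elements form $\Lambda[XY]$. The anti-invariant ones satisfy $2A=-\delta B$, and so form $(2X-\delta)\Lambda[XY]=(X+Y)\Lambda[XY]$. This proves \eqref{form}.

The critical points with $r=1$ are the preimages of two opposite vectors under the Gauss map. The local degree is $(-1)^\lambda$ when $\ep_1=1$ and $(-1)^{n-\lambda}$ when $\ep_1=-1$. Hence
$$E(i)\equiv\chi(S^N)+\kappa\big(X+(-1)^nY\big)\mod(X,Y)^2.$$
Since $1,X,Y$ is a $\Z$-basis of $\Lambda[u]/(X,Y)^2$, the conditions on $c_0$ follow.
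\end{proof}

To show that there are no further invariants we follow the scheme of \cite{o}. We first show that jumps depend only on symbols, and then derive relations from two-parameter families.

\begin{lemma}\label{sym}
Any finite collection of co-oriented hypersurface germs through a point $p$ is the germ at $p$ of an immersion in $\A$, with any prescribed level. The jump of an order 1 invariant depends only on the symbol of the crossing.
\end{lemma}

\begin{proof}
By the fibration property, some $i\in\A$ maps disjoint discs $D_1,\dots,D_r$ onto the given sheets. Let $F'$ be the complement of their interiors. We may assume $p\notin i(F')$. Since $F'$ is connected and oriented, Hopf's theorem says that maps $F'\to\R^N-p$ with the given boundary values are classified by an integer, which we may take to be the resulting level of $p$. A bundle monomorphism $TF'\to T(\R^N-p)$ is such a map together with a fiberwise injection $TF'\to\R^N$. Change the former and keep the latter. The Smale--Hirsch theorem then gives an immersion with any level, and it lies in $\A$ since its differential is homotopic to $di$.

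Now let $i,j\in I_1$, with chosen positive sides, have the same symbol. By \eqref{model} and its symmetry, an orientation preserving local diffeomorphism takes one CE to the other, respecting upper sides and the positive side. So after isotopies of $\R^N$ and of $F$, we may assume $i=j$ on discs $D_k$ around the preimages of the CE point $p$, with the same positive side.

A regular homotopy from $i$ to $j$ restricts to a loop in $\prod_k Imm(D_k,\R^N)\simeq SO(N)^r$. As $\pi_1SO(n)\to\pi_1SO(N)$ is onto, we can make this loop null-homotopic by following the homotopy with an isotopy of $F$ which gives some of the discs a full turn. So we may assume $i,j$ are regularly homotopic relative to the discs. Their levels at $p$ agree, so by the first paragraph $i|_{F'}$ and $j|_{F'}$ are regularly homotopic relative to $\pa F'$ within $\R^N-p$. We obtain a path from $i$ to $j$ along which nothing changes in a small ball around $p$. Made generic outside the ball, it lies in $I_1$ except for finitely many points of $I_2$. The order 1 condition says that the jump at $p$ does not change at these points.
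\end{proof}

Let $\G$ be the Abelian group with generators $[a,b]_m$, where $a,b\geq0$, $2\leq a+b\leq N+1$, $m\in\Z$, and relations
\begin{align}
[a,b]_m&=(-1)^{N-a-b}[b,a]_m,\label{r1}\\
[a+1,b]_m-[a,b+1]_m&=[a,b]_{m+1}-[a,b]_m&&(2\leq a+b\leq N),\label{r2}\\
[a,a]_{m+1}&=[a,a]_m&&(2a=N+1).\label{r3}
\end{align}

\begin{prop}\label{rel}
For every order 1 invariant $f:I_0\to\G'$ there is a unique homomorphism $\G\to\G'$ taking $(-1)^\lambda[a,b]_m$ to the jump of $f$ at $(a,b,\lambda,m)$, for every symbol.
\end{prop}

\begin{proof}
Each family below has parameters $(s,t)$, and its member at $(0,0)$ is stable away from the origin. By Lemma \ref{sym} and a cutoff, it can be inserted in an otherwise stable immersion in $\A$, with the origin at level $m$. The jumps along a small loop around $(0,0)$ add up to 0. The sheets are always the hypersurfaces $x_k=0$.

First take $t=\sum\ep_kx_k+y_1^3+sy_1+q(y_2,\dots,y_d)$. As $t$ increases there are no CEs if $s>0$, and two CEs with consecutive indices if $s<0$. So the jump at $(a,b,\lambda,m)$ is $(-1)^\lambda$ times that at $(a,b,0,m)$. Denote the latter by $[a,b]_m$ for the rest of this proof. Reversing a crossing gives \eqref{r1}.

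Next take $t=x_0^2+sx_0+\sum_{k=1}^r\ep_kx_k+|y|^2$, with $y\in\R^{N-r}$. For $s\neq0$ there are two CEs, both of index 0, at $x_0=0$ and at $x_0=-s/2$. Their jumps add up to $[a+1,b]_m+[a,b]_m$ for $s>0$, and to $[a,b+1]_m+[a,b]_{m+1}$ for $s<0$. This is \eqref{r2}.

Finally take the fibers of $(s,t)=\sum_{k=1}^{N+2}x_kg_k$, where $g_k=(1,k)$. CEs occur on the rays through $g_k$, at level $m+1$, and through $-g_k$, at level $m$. Along a counterclockwise loop the local time functions are $\pm\det(g_k,\cdot)=\pm\sum_l(l-k)x_l$. Hence
$$\sum_{a+b=N+1}\big([a,b]_{m+1}+[b,a]_m\big)=0.$$
By \eqref{r1} the terms with $a\neq b$ cancel and those with $a=b$ have order at most 2. This gives \eqref{r3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We use that the $P_r$ are well defined; the proof in Section \ref{pp} is independent of the present section. They are then clearly of order 1. So Proposition \ref{rel} associates to $f^U$ a homomorphism $\Phi$ on $\G$, and it is enough to show that $\Phi$ is an isomorphism onto the stated group.

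Make $\G$ a $\Lambda$-module by $z[a,b]_m=[a,b]_{m+1}$. By \eqref{r2}, generators of the same level and the same multiplicity $r\geq3$ agree modulo those of lower multiplicity. With \eqref{r1}, this shows that $\G$ is generated over $\Lambda$ by
$$A=[2,0]_0,\qquad B_k=[k,k]_0\ \ (2\leq2k\leq N+1),\qquad C_k=[k+1,k]_0\ \ (2\leq2k\leq N).$$

Let $n$ be odd. Then \eqref{r1} and \eqref{r2} give $2C_k=\delta B_k$. By Proposition \ref{jump},
$$\Phi(A)=\delta^2+2XY,\qquad\Phi(B_k)=2(XY)^k,\qquad\Phi(C_k)=\delta(XY)^k.$$
These generate $K$ over $\Lambda$. As $2$ and $\delta$ are coprime in the factorial ring $\Lambda$, every relation among them is a consequence of the relations $2\Phi(C_k)=\delta\Phi(B_k)$. So $\Phi$ is injective.

Let $n$ be even. Then \eqref{r1}--\eqref{r3} give $2B_k=\delta B_k=0$. The $E$ components of $\Phi(A)$ and the $\Phi(C_k)$ are $\delta(X+Y)$ and $(X+Y)(XY)^k$, which form a $\Lambda$-basis of $K$. The only non-zero component of $\Phi(B_k)$ is $P_{2k}$. So $\Phi$ is again an isomorphism.
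\end{proof}

\section{Proof of formulae for $P_r$}\label{pp}

The main step concerns closed hypersurfaces. Its case $r=N+1$ is due to Freedman \cite{fr} for $N=3$ and to Eccles \cite{ec} in general, and the case $N=3$ is in \cite[Proposition 4.2]{ae}. We use Eccles' method. The spherical classes appearing in the proof are the subject of the Curtis conjecture, a proof of which is announced in \cite{oa}; we do not need that result.

\begin{prop}\label{par}
Let $W$ be a closed co-oriented stably immersed hypersurface in $\R^{N+1}$, with $N\geq3$ odd, and let $\deg W$ be the degree of its Gauss map. Then for $r\geq2$,
$$\chi(\Delta_r(W))\equiv\theta_r\big(\deg W+\chi^*(W)\big)\pmod2.$$
\end{prop}

\begin{proof}
All coefficients are $\Z/2$, and $Q=\Omega^\infty\Sigma^\infty$. We first state the facts we use.

(a) (See \cite{clm,mm}.) Translate classes of $QS^0$ to the base component $Q_0S^0$ without change of notation. The ring $H_*(Q_0S^0)$ is polynomial on the admissible Dyer--Lashof monomials $Q^{s_1}\cdots Q^{s_l}[1]$ of positive excess. These generators are the admissible expressions $Q^sy$, where $y$ is $[1]$ or a generator and $s>\dim y$. We have $Q^{\dim y}y=y^2$. The Bockstein $\beta$, dual to $Sq^1$, is a derivation with $\beta Q^s=(s-1)Q^{s-1}$. Let $T_l=(\Z/2)^l$ act on itself by translation. The image in homology of the resulting map $BT_l\to B\Sigma_{2^l}\to QS^0$ is the span of the monomials of length $l$.

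(b) (See \cite{clm}.) The ring $H_*(QS^1)$ is graded by weight: the class of $S^1$ has weight 1 and each $Q^s$ doubles weight. The part of weight $r$ is the reduced homology of the Thom space of the permutation bundle $\rho_r$ over $B\Sigma_r$, and products are induced by $\Sigma_a\times\Sigma_b\subseteq\Sigma_{a+b}$. The suspension $\sigma:H_*(QS^0)\to H_{*+1}(QS^1)$ commutes with the $Q^s$, takes $[1]$ to $[S^1]$, and kills products of classes of positive dimension. In positive dimensions it is unaffected by translation.

(c) (See \cite{ks,ec,ae0}.) $W$ determines an element of $\pi_N^s=\pi_N(Q_0S^0)$; let $\xi$ be its Hurewicz image. Under the Thom isomorphism, the weight $r$ part of $\sigma\xi$ is the fundamental class of $\Delta_r(W)\to B\Sigma_r$. The coefficient of $Q^N[1]$ in $\xi$ is the mod 2 Hopf invariant. By Kervaire's theorem \cite{k}, this invariant is $\deg W+\chi^*(W)$.

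Define $\varepsilon:H_*(QS^1)\to\Z/2$ in weight $r$ as the Thom isomorphism followed by evaluation of the total class $w(\rho_r)^{-1}$. It is a ring homomorphism. The normal bundle of $\Delta_r(W)$ is $\rho_r$, so $\chi(\Delta_r(W))$ mod 2 is the value of $\varepsilon$ on the weight $r$ part of $\sigma\xi$. By (a) and (b), this part vanishes unless $r$ is a power of 2. For $k,q\geq1$ let $\phi_{k,q}\in H^q(Q_0S^0)$ be the functional which applies $\sigma$, projects to weight $2^k$, and applies $\varepsilon$. Then $\chi(\Delta_{2^k}(W))=\phi_{k,N}(\xi)$. The classes $\phi_{k,q}$ are primitive, and by (a) a primitive class is determined by its pullbacks to the $BT_l$.

The pullback of $\phi_{k,q}$ to $BT_l$ is 0 for $l\neq k$, by weight. Over $BT_k$, the map from $S^1\wedge(BT_k)_+$ to the Thom space is induced by the diagonal line in $\rho_{2^k}$. So the Thom class pulls back to the suspension of the Euler class $\prod_{v\neq0}v$ of the complement of this line, where $v$ runs over $H^1(BT_k)$. The polynomial $g(x)=\prod_v(x+v)$ is additive, so its derivative is the constant $\prod_{v\neq0}v$. Thus $\sum_q\phi_{k,q}$ pulls back to $g'(1)/g(1)=\sum_v(1+v)^{-1}$, that is,
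$$\phi_{k,q}|_{BT_k}=\sum_vv^q.$$
It follows that $\phi_{1,q}$ is the coefficient of $Q^q[1]$, and that
\begin{equation}\label{sq}
Sq^a\phi_{k,q}=\binom qa\phi_{k,q+a},\qquad\phi_{k,2^j}=0\quad(k\geq2).
\end{equation}
By (c), it remains to show that $\phi_{2,N}(\xi)=\phi_{1,N}(\xi)$ and that $\phi_{k,N}(\xi)=0$ for $k\geq3$. Since $\xi$ is spherical, positive Steenrod squares and cup products of positive dimensional classes vanish on it.

If $N+1$ is not a power of 2, let $a$ be the largest power of 2 dividing it. Then $\binom{N-a}{a}$ is odd, so $\phi_{k,N}=Sq^a\phi_{k,N-a}$ vanishes on $\xi$ for all $k$.

So let $N=2q+1$ with $q+1$ a power of 2. Write $\xi$ as a polynomial in the generators, and note that $\beta$ does not lower polynomial degree. If $s$ is even and $s>\dim y+1$, then $\beta$ takes the generator $Q^sy$ to the generator $Q^{s-1}y$. As $\beta\xi=0$, no such $Q^sy$ occurs in the linear part of $\xi$. If $s$ is odd then $Q^sy=\beta Q^{s+1}y$, and for $k\geq2$ the class $\phi_{k,N}$ vanishes on it, because $Sq^1\phi_{k,N}=\phi_{k,N+1}=0$. The remaining linear terms are $Q^{q+1}y$, for $y$ in some set $S$ of generators of dimension $q$. Since $\sigma Q^{q+1}y=(\sigma y)^2$ and $\varepsilon$ is multiplicative,
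$$\phi_{k,N}(\xi)=\sum_{y\in S}\phi_{k-1,q}(y)\qquad(k\geq2).$$
The coefficient of $y^2$ in $\beta\xi$ is 0. Hence $y\in S$ if and only if $y=\beta\tilde y$ for a generator $\tilde y$ (necessarily unique) such that the monomial $y\tilde y$ occurs in $\xi$. For $k\geq3$ and $y\in S$, \eqref{sq} gives $\phi_{k-1,q}(y)=\phi_{k-1,q+1}(\tilde y)=0$, as required.

For $k=2$ we find that $\phi_{2,N}(\xi)$ is the coefficient in $\xi$ of $Q^q[1]\cdot Q^{q+1}[1]$. Consider the cup product $\phi_{1,q}\phi_{1,q+1}$. It agrees with $\phi_{1,N}$ on generators, since their pullbacks to each $BT_l$ agree. Its two factors are primitive, so among the other monomials it is non-zero precisely on $Q^q[1]\cdot Q^{q+1}[1]$. Evaluating it on $\xi$ gives $0=\phi_{1,N}(\xi)+\phi_{2,N}(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) We close up the track, as in \cite[Section 7]{f}. Let $H$ be the track of any generic regular homotopy from $j$ to $i$. By \eqref{model}, time is a Morse function on $\Delta_r(H)$ whose critical points are the CEs of multiplicity $r$. The boundary components of $\Delta_r(H)$ are closed and odd dimensional, so the number of these CEs is $\chi(\Delta_r(H))$ mod 2.

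The union $W=V\cup H$ is an immersion of $\widehat V$ into $\R^N\times S^1$, and $\chi(\Delta_r(W))=\chi(\Delta_r(V))+\chi(\Delta_r(H))$. The normal of $H$ is never $\pm\pa/\pa t$, so in the product framing the Gauss map of $W$ has mod 2 degree $\deg V$. Embed $\R^N\times S^1$ in $\R^{N+1}$ by revolving an open half space about its boundary. The Gauss map is then modified by an action $S^1\times S^N\to S^N$. As $N>1$, this action pulls the top class back to that of the second factor, so the degree is unchanged. Proposition \ref{par} now gives the formula. Its right hand side does not involve $H$, and cobordisms exist (e.g.\ tracks), so $P_r$ is well defined. The expression multiplying $\theta_r$ is a Hopf invariant, so by Adams' theorem \cite{ad} it vanishes unless $N=3$ or $7$.

(2) Let $V$ consist of two disjoint embedded caps, $R$ pushed up from $t=0$ and $R'$ pushed down from $t=1$. Then $\Delta_r(V)=\emptyset$ and $\widehat V=R\cup_FR'$. By the Poincar\'e--Hopf theorem, the Gauss map of each cap covers one hemisphere with mod 2 degree $\chi(R)=\chi(R')=\chi(F)/2$. The two hemispheres are opposite if $\eta=1$ and equal if $\eta=0$. So $\deg V=\eta\chi(F)/2$.

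(3) Let $V$ be the product of $i$ with $[0,1]$, with its top identified with $F$ by $h$. Then $\chi(\Delta_r(V))=0$, $\deg V=0$, and $\widehat V$ is the mapping torus of $h$. By the Wang sequence, $\chi^*(\widehat V)$ is the dimension mod 2 of the cokernel of $h_*-Id$ on $H_{n/2}(F,\Z/2)$. This space has even dimension since $\chi(F)$ is even.

(4) Perform the construction of $C$ at each time of the homotopy, with a generic path of vectors $v_t$. We obtain a compact manifold with corners, of odd dimension $N+2-r$. Its boundary consists of $C(i)$, $C(j)$ and the locus $p=p'$, glued along closed odd dimensional manifolds. The locus $p=p'$ is diffeomorphic to a $\binom ra$-fold cover of $\Delta_r(H)$. Since a boundary has even Euler characteristic, the formula follows.

(5) The $n$-manifold $\Delta=\Delta_2(H)$ has $w(\Delta)=(1+x)^{-1}$, where $x=w_1(\rho_2)$. Since $Sq\big(\sum_jx^{2^j}\big)=x$, its total Wu class is $\sum_{j\geq0}x^{2^j-1}$. By assumption this has no term of dimension $n/2$. So the mod 2 intersection form of $\Delta$ is alternating, and has even rank. This rank is congruent to $\chi(\Delta)+\chi^*(\pa\Delta)$, by the exact sequence of the pair and duality \cite[\S5]{km}.
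\end{proof}

\section{The image of $f^U$}\label{pi}

We first check that the conditions of Theorem \ref{B} are necessary. The coefficient of $u^Nz^m$ in $E(i)$ is the number of $N$-fold points of level $m$, which gives the non-negativity. The conditions on $c_0$ are in Proposition \ref{jump}. At $z=1$ we have $X=Y$ and
$$E(i)=\int_{S^N}(1+X)^{r(p)}=\chi(S^N)+\sum_{r\geq1}\chi(\Delta_r(i))X^r.$$
So for odd $n$ and $k\geq1$, $c_k(1)=\chi(\Delta_{2k}(i))$, and the congruences are Proposition \ref{par} applied to $F$ itself.

For the converse, identify the target of $f^U$ with $\G$ by $\Phi$. Let $\G_r\subseteq\G$ be generated by the $[a,b]_m$ with $a+b\leq r$, so $\G_1=0$. By \eqref{r2}, for $r\geq3$ the quotient $\G_r/\G_{r-1}$ is generated by the $[r,0]_m$.

\begin{lemma}\label{add}
Starting from any $i\in I_0$, a regular homotopy can change $f^U$:
\begin{enumerate}
\item By $[r,0]_m$ modulo $\G_{r-1}$, for any $2\leq r\leq N+1$ and any $m$.
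\item By any element of $\G_{N-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $i$ has a point of multiplicity 1 and level $m$. Near it, push $r$ disjoint fingers into the lower side. Let them end in equal round balls centered at the vertices of a small regular $(r-1)$-simplex, with thin stems attached on the sides facing away from the simplex. Enlarge the balls until just after they reach the center of the simplex. There a crossing with symbol $(r,0,0,m)$ occurs. After a small perturbation, all other CEs have multiplicity less than $r$. This gives (1) for this $m$.

If $r\leq N-1$ then $d\geq2$, and a crossing with symbol $(a,b,0,m)$ can be modified as follows. Given $c\in\Z$, choose a non-empty compact domain in $\R^d$ with Euler characteristic $c$. Write it as a regular sublevel set $\{g\leq1\}$ of a Morse function $g\geq0$ which equals $|y|^2$ outside a compact set. Just before the crossing, deform $|y|^2$ in \eqref{model} linearly to $\mu^2g(y/\mu)$, with $\mu$ small. This deformation is $C^1$-small and causes no CE. Now let $t$ increase to $\mu^2$. The CEs correspond to the critical points of $g$ in the domain, and their jumps add up to $c\,[a,b]_m$. Points of multiplicity $r$ and level $m$ are created even if $c=0$.

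Take $r=2$ and $c=0$. Without changing $f^U$ we create double points of level $m$, and so simple points of level $m+1$. Fingers pushed into the upper side similarly create double and simple points of level $m-1$. Repeating this, we obtain simple and double points of any level without changing $f^U$. So (1) holds for all $m$.

Near a double point of level $m$, push a finger from each of the two faces of a quadrant of degree $m+1$ into that quadrant, until their round tips meet. This is a crossing with symbol $(1,1,0,m)$. So we can add any multiple of $[2,0]_m$ and of $[1,1]_m$, and hence any element of $\G_2$. For $3\leq r\leq N-1$ we can add any multiple of $[r,0]_m$ modulo $\G_{r-1}$. Induction on $r$ gives (2).
\end{proof}

To reduce the number of $N$-fold points we use a version of the Whitney trick.

\begin{lemma}\label{cancel}
Let $n\geq3$, and let $p,p'$ be distinct $N$-fold points of $i\in I_0$ of the same level $m$. There is a regular homotopy without $(N+1)$-fold points from $i$ to a stable immersion having two fewer $N$-fold points of level $m$, and the same number of each other level.
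\end{lemma}

\begin{proof}
We move one disc at a time. Two points of $F$ with distinct images can be joined by an arc which is embedded by $i$. As $n\geq3$, its interior can be taken to miss the preimages of the points of multiplicity $\geq3$ and any given curve in $F$. Let $D$ be a thin disc neighborhood of the arc, so $i|_D$ is an embedding. Let $\Gamma$ be the finite graph of points having at least $N-1$ preimages outside $\operatorname{int}D$. An ambient isotopy supported away from $i(\pa D)$, applied to $i|_D$ only, gives a regular homotopy of $i$. If it is also supported away from $\Gamma$, then it does not affect the $N$-fold points or their levels, and creates no $(N+1)$-fold points. We obtain isotopies from the following fact.

\smallskip
$(*)$ \emph{Let $\alpha,\alpha'$ be embedded arcs in $\R^N-i(\pa D)$ which agree near their endpoints and whose interiors miss a finite graph $L$. If the loop they form has linking number 0 with $i(\pa D)$, then an isotopy supported away from $L\cup i(\pa D)$ takes $\alpha'$ to $\alpha$.}
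\smallskip

Indeed $i(\pa D)$ is an unknotted sphere of codimension 2 and $L$ has codimension at least 3. So the linking number identifies the fundamental group of their complement with $\Z$, and homotopic arcs are isotopic since $N\geq4$. In particular, suppose $\alpha$ crosses $i(D)$ just twice, in opposite directions. Taking $\alpha'$ disjoint from $i(D)$, we see that $D$ can be moved off $\alpha$.

We now arrange, for $k=0,\dots,N-1$ in turn, that $p$ and $p'$ are joined by an embedded arc $\alpha$ with interior in $S_{k,m}$. After each move we restore stability by a small perturbation. In coordinates at $p$ or $p'$ in which the sheets are $\{x_l=0\}$ and their upper sides are $\{x_l>0\}$, the set $S_{k,m}$ consists of the points with $k$ coordinates zero and the others negative.

For $k=0$, take a generic arc leaving $p$ and $p'$ through their negative orthants. As the levels agree, its signed number of crossings with $i(F)$ is 0. If there are crossings, take two consecutive ones of opposite signs, and a disc $D$ through their preimages which misses the rest of the arc. Move $D$ off a subarc containing the two crossings, with $L$ the union of $\Gamma$ and the rest of the arc. Repeating this removes all crossings.

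Suppose $\alpha$ is given for some $k\leq N-2$. At each of $p,p'$ choose a sheet not containing the end of $\alpha$. If $k=N-2$ then $S_{k,m}$ is a surface, and the two available sheets at each end bound it on the left and on the right of $\alpha$. In this case choose the sheets on the same side of $\alpha$. Let $D$ contain the two chosen preimages, with $i(D)$ missing the interior of $\alpha$. Modify $\alpha$ very near its ends, so that it first runs in the intersection of its $k$ sheets with $i(D)$, and then leaves $i(D)$ to the lower side. Let $\alpha'\subseteq i(\operatorname{int}D)$ be an arc with the same end segments. The loop $\alpha\cup\alpha'$ can be pushed off $i(D)$ to the lower side, and both interiors miss $\Gamma$. So by $(*)$ with $L=\Gamma$ we can move $D$ to contain $\alpha$.

We must also make $D$ transverse along $\alpha$ to the intersection $T$ of the other $k$ sheets. That is, the conormal of $D$ should be non-zero on the normal bundle of $\alpha$ in $T$, which has rank $N-k-1$. This holds near the ends. There is a conormal field along $\alpha$ with this property and with the given values near the ends. This is clear if the rank is at least 2, and follows from our choice of sheets if it is 1. Since $S^{N-2}$ is simply connected, this field is homotopic, relative to the ends, to the conormal of $D$. Realize the homotopy by rotating a thin tube around the middle part of $\alpha$, away from $\Gamma\cup i(\pa D)$. Now the interior of $\alpha$ lies in $S_{k+1,m}$.

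When $k=N-1$, let $D$ contain the preimages of $p,p'$ on the remaining sheets. A slight prolongation of $\alpha$ is an arc in $\Gamma$ which crosses $i(D)$ at $p$ and $p'$ in opposite directions. Move $D$ off this arc, with $L$ the rest of $\Gamma$. This removes $p$ and $p'$, and changes nothing near the other $N$-fold points. No $(N+1)$-fold point occurs, since only $N-1$ other sheets meet the arc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apart from the non-negativity, the conditions of the theorem describe one coset of $K$, and this coset contains all $E(i)$. So for any $i\in I_0$, the prescribed values differ from those of $i$ by an element $g\in\G$. We change $i$ until $g=0$.

\emph{Step 1: we make $g\in\G_N$.} Let $n\geq3$. By \eqref{r1} and \eqref{r2}, $\G/\G_N$ is generated by the $[N+1,0]_m$, each of order at most 2. So Lemma \ref{add}(1) suffices.

For $n=2$ we achieve this with an immersion having no triple points. By \cite{p}, $\A$ contains an immersion without triple points (see the proof of \cite[Lemma 5.2]{f}). The group $\G/\G_3=\Z/2$ is detected by $P_4$, so we need a way to change $P_4$ which leaves no triple points. Push the north pole of a round sphere through the south pole. After one tangency we have a sphere of the opposite co-orientation with a ring along its equator, i.e.\ a kink in the profile curve. Slide the ring into a small disc. As $\pi_2SO(3)=0$, the ring can be removed by a regular homotopy within a small ball. Together these homotopies evert the sphere, so by Theorem \ref{C}(2) the last one has an odd number of quadruple points. Thus adding a small ring to any immersion changes $P_4$, and it adds no triple points.

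\emph{Step 2: we make $g\in\G_{N-1}$.} By Proposition \ref{jump}, taking the coefficient of $u^N$ kills $\G_{N-1}$ and sends $[N,0]_m$ to $2z^m$. So $g\equiv\sum\nu_m[N,0]_m$ modulo $\G_{N-1}$, where $2\nu_m$ is the prescribed number of $N$-fold points of level $m$ minus the present number. If $\nu_m>0$, apply Lemma \ref{add}(1) $\nu_m$ times. If $\nu_m<0$, then since the prescribed number is non-negative, at least $2|\nu_m|$ such points are present. In particular $n\geq3$, and we apply Lemma \ref{cancel} $|\nu_m|$ times. All these changes lie in $\G_N$, and after them every $\nu_m$ is 0.

\emph{Step 3.} Lemma \ref{add}(2) now makes $g=0$.
\end{proof}

\section{Applications}\label{ap}

We first answer the question of \cite{f} in the notation used there. The universal group for $n=2$ has free generators $t^2_m,h^2_m$ and two generators $h^1_0,q^2_0$ of order 2. With the constants chosen in \cite{f}, the coefficient of $t^2_m$ is half the number of triple points of degree $m$, which is the coefficient of $z^{m-3}$ in our $c_1$. Two universal invariants differ by an isomorphism and a translation, and their images lie in no coset of a proper subgroup. So these two coefficients correspond on the whole group, and Theorem \ref{B} gives:

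\emph{For every closed connected orientable surface and every regular homotopy class, the image of the universal invariant of \cite{f} consists of all elements in which every $t^2_m$ has a non-negative coefficient.}

Secondly, consider a generic eversion of $S^n$, $n=2$ or $6$, from the round embedding to its reflection. In Theorem \ref{C}(2) we have $R\cup_FR'=S^{n+1}$ and $\eta=0$, so $P_r=\theta_r$ for even $r$. For odd $r$, the $r$-fold point manifold of the track is closed and odd dimensional, so time has an even number of critical points on it. Hence:

\emph{In every generic eversion of $S^2$ or $S^6$, the number of CEs of multiplicity $r$ is odd precisely for $r=2$ and $r=4$.}

For $S^2$ and $r=4$ this is the theorem of Max and Banchoff \cite{mb}.

\end{document}
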